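\documentclass[smallextended]{svjour3}
\smartqed
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Mass balance for vector measures on leaves of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Klartag conjectured that an absolutely continuous $\R^m$-valued measure of total mass zero gives mass zero to every transport set of its optimal potential. Ciosmak disproved this for $m>1$. We prove that the conjecture is nevertheless true on the leaves of dimension $m$, whenever the density is locally bounded or, more generally, satisfies an Osgood condition. The result is sharp: it fails on the leaves of each lower dimension for smooth densities, and in dimension $m>1$ for every modulus that violates the Osgood condition. For leaves of arbitrary dimension we show, under a bound on the mass near their boundaries, that the problem localises exactly when the density is tangent to their images. We also prove that the conjecture holds whenever an optimal transport exists, with no assumption on its marginals.
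\end{abstract}

\section{Introduction}

In this note we determine on which leaves the mass balance condition for vector measures is valid. We begin with the scalar case.

\subsection{Mass balance in optimal transport}

Let $\mu$ be an absolutely continuous signed measure on $\R^n$ with total mass zero and finite first moments. Let $u$ maximise $\int u\,d\mu$ among $1$-Lipschitz functions. The maximal segments on which $u$ is an isometry are the \emph{transport rays}, and the \emph{mass balance condition} says that $\mu(A)=0$ for every Borel union $A$ of rays. It is a basic step in the constructions of optimal maps for the distance cost; see Evans and Gangbo \cite{EG}, Caffarelli, Feldman and McCann \cite{CFM} and Ambrosio \cite{Ambrosio}. It also underlies the localisation technique of Klartag \cite{Klartag} and of Cavalletti and Mondino \cite{CM}, where it guarantees that a linear constraint is inherited by the conditional measures on the rays.

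\subsection{Mass balance for vector measures}

To handle $m$ constraints at once, Klartag \cite[Chapter 6]{Klartag} proposed to use $1$-Lipschitz maps with values in $\R^m$. The corresponding transport theory is due to Ciosmak \cite{CiosmakOT}, whose terminology we follow. Both $\R^n$ and $\R^m$ carry Euclidean norms, $\lambda$ is the Lebesgue measure and $\norm{\mu}$ is the total variation measure of $\mu$.

Let $\W(\R^n,\R^m)$ be the space of $\R^m$-valued Borel measures $\mu$ on $\R^n$ with finite first moments and $\mu(\R^n)=0$. By \cite[Theorem 2]{CiosmakOT}, the maximum
\begin{equation}\label{eqn:dual}
\norm{\mu}_{\W}=\max\Big\{\int_{\R^n}\langle v,d\mu\rangle\mid v\colon\R^n\to\R^m\text{ is }1\text{-Lipschitz}\Big\}
\end{equation}
is attained and is equal to
\begin{equation}\label{eqn:primal}
\inf\Big\{\int_{\R^n\times\R^n}\norm{x-y}\,d\norm{\pi}(x,y)\mid \mathrm{P}_1\pi-\mathrm{P}_2\pi=\mu\Big\},
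\end{equation}
where $\pi$ is an $\R^m$-valued measure with marginals $\mathrm{P}_1\pi,\mathrm{P}_2\pi$. A maximiser $u$ in (\ref{eqn:dual}) is an \emph{optimal potential}, and a minimiser in (\ref{eqn:primal}), if there is one, is an \emph{optimal transport}. A \emph{leaf} of $u$ is a maximal set on which $u$ is an isometry. Leaves are convex and of dimension at most $m$. A Borel set $A$ is a \emph{transport set} if, whenever $x\in A$ lies in only one leaf, that leaf is contained in $A$. Every Borel union of leaves is a transport set.

Klartag conjectured that, for absolutely continuous $\mu$,
\begin{equation}\label{eqn:balance}
\mu(A)=0\text{ for every transport set }A.
\end{equation}
Ciosmak \cite[Theorem 5]{CiosmakOT} found a counterexample with bounded density for $m>1$. We know of two affirmative results, both conditional. By \cite[Theorem 4]{CiosmakOT}, (\ref{eqn:balance}) holds if there is an optimal transport $\pi$ such that the marginals of $\norm{\pi}$ are absolutely continuous. In \cite[Section 1.1]{CiosmakExt} it is noted that (\ref{eqn:balance}) holds if $u$ has a certain extension property on a set carrying $\mu$; when that set is convex and $m>1$, the property forces $u$ to be affine on it. A formulation of the problem by matrix-valued fluxes is studied in \cite{CiosmakDiv}.

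A companion conjecture of Klartag says that the conditional measures on the leaves inherit the curvature-dimension condition. It was proven in \cite{CiosmakLeaves} for the leaves of dimension $m$. Our main result, Theorem \ref{thm:main}, is that on these same leaves the mass balance condition holds as well. If $T$ is the union of all leaves of dimension $m$ and $\mu$ has a locally bounded density, then
\begin{equation}\label{eqn:top}
\mu(A\cap T)=0\text{ for every transport set }A,
\end{equation}
and $u$ is an optimal potential of $\mu|_{A\cap T}$. Here $u$ is an arbitrary optimal potential, and no optimal transport is assumed to exist. Together with \cite{CiosmakLeaves}, this gives the localisation with $m$ constraints on the leaves of dimension $m$; see Corollary \ref{col:local}.

In place of boundedness it suffices that, locally,
\begin{equation}\label{eqn:osgoodintro}
\norm{\mu}(B)\leq\omega(\lambda(B))\text{ for a concave modulus }\omega\text{ with }\int_0^1\frac{dt}{\omega(t)}=\infty.
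\end{equation}
This covers exponentially integrable densities. For $m>1$ neither the dimension nor (\ref{eqn:osgoodintro}) can be improved. For each $k<m$, $k\leq n$, the mass balance condition fails on the leaves of dimension $k$ for some smooth, compactly supported density; see Theorem \ref{thm:lower}. For each modulus for which the integral in (\ref{eqn:osgoodintro}) converges, (\ref{eqn:top}) fails for some measure with that modulus; see Theorem \ref{thm:fold}.

We prove two further results, which concern leaves of all dimensions. Theorem \ref{thm:tangent} shows that if (\ref{eqn:balance}) holds and $u$ is optimal on every transport set, then the density of $\mu$ is tangent to the images of the leaves. The converse holds if the mass within distance $s$ of the relative boundaries of the leaves is locally $O(s)$. This proviso cannot be omitted; we do not know whether it can be replaced by boundedness of the density. Theorem \ref{thm:transport} removes the assumption on the marginals from \cite[Theorem 4]{CiosmakOT}.

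Let us comment on the method. In the scalar case one can prove (\ref{eqn:balance}) by adding a small constant to $u$ on $A$ and extending the result to a $1$-Lipschitz function that is just as close to $u$. For $m>1$ such extensions do not exist in general; see \cite{CiosmakExt}. We deform instead the graph of $u$, moving the argument and the value at the same time. We regard the graph as a monotone subset of a pseudo-Euclidean space, a point of view that may be found in the work of Kramkov and S\^irbu \cite{KS}. The cost of the deformation is a Taylor remainder of $u$. Near a leaf of dimension $m$ we estimate it by an anisotropic rescaling followed by Minty's parametrisation \cite{Minty}, adapting the way Alberti and Ambrosio \cite{AA} bound the area of a monotone graph.

\subsection{Outline of the paper}

In Section \ref{sec:var} we study variations of optimal potentials and obtain a criterion for mass balance, Proposition \ref{pro:crit}.

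In Section \ref{sec:balance} we prove the affirmative results, Theorems \ref{thm:main}, \ref{thm:tangent} and \ref{thm:transport}.

Section \ref{sec:counter} contains the counterexamples, Theorems \ref{thm:lower} and \ref{thm:fold}.

\section{Variations of optimal potentials}\label{sec:var}

In this section and the next, $\mu\in\W(\R^n,\R^m)$ is absolutely continuous, $f$ is its Borel density with respect to $\lambda$, and $u$ is an optimal potential of $\mu$.

On $\R^n\times\R^m$ we consider the bilinear form
\begin{equation*}
[(a,b),(a',b')]=\langle a,a'\rangle-\langle b,b'\rangle.
\end{equation*}
We write $G(x)=(x,u(x))$ and
\begin{equation*}
\Delta(x,y)=[G(x)-G(y),G(x)-G(y)]=\norm{x-y}^2-\norm{u(x)-u(y)}^2\geq0.
\end{equation*}
If $u$ is differentiable at $x$, which is so for almost every $x$, we put
\begin{equation*}
R(x,y)=u(y)-u(x)-Du(x)(y-x).
\end{equation*}

We shall use the following facts from \cite[Section 2]{CiosmakLeaves}. Each leaf is closed and convex, and $u$ is an affine isometry on it. The set $B(u)$ of points that lie in at least two leaves has Lebesgue measure zero.

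Every set on which $u$ is an isometry is contained in a leaf. Hence $x\in B(u)$ if and only if $\Delta(x,y)=\Delta(x,z)=0<\Delta(y,z)$ for some $y,z$. In particular $B(u)$ is $\sigma$-compact. For $x\notin B(u)$ the only leaf containing $x$ is
\begin{equation*}
\Sl(x)=\{y\in\R^n\mid\Delta(x,y)=0\}.
\end{equation*}

\begin{definition}
We say that $u$ \emph{localises} on a Borel set $A$ if
\begin{equation*}
\int_A\langle v-u,d\mu\rangle\leq0\text{ for every }1\text{-Lipschitz }v\colon\R^n\to\R^m.
\end{equation*}
\end{definition}

Taking $v-u$ constant, we see that this holds if and only if $\mu(A)=0$ and $u$ is an optimal potential of $\mu|_A$. The property is preserved by monotone limits of sets and by modifications on null sets.

\begin{definition}
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at zero. It is an \emph{Osgood modulus} if $\int_0^1dt/\omega(t)=\infty$.
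\end{definition}

The first lemma combines an outer and an inner variation of $u$.

\begin{lemma}\label{lem:variation}
Let $Z=(\psi,\phi)\colon\R^n\to\R^n\times\R^m$ be Lipschitz and compactly supported. Suppose that there are $C,\delta\geq0$ such that for almost every $x$ and all $h\in\R^n$
\begin{equation}\label{eqn:admissible}
-[DG(x)h,DZ(x)h]\leq C[DG(x)h,DG(x)h]+\delta\norm{h}^2.
\end{equation}
Then
\begin{equation*}
\int_{\R^n}\langle\phi-Du\,\psi,d\mu\rangle\leq\delta\norm{\mu}_{\W}.
\end{equation*}
\end{lemma}
\begin{proof}
For small $\epsilon>0$ the map $\Psi_\epsilon=\mathrm{id}+\epsilon\psi$ is a bi-Lipschitz homeomorphism of $\R^n$. Let $u_\epsilon=(u+\epsilon\phi)\circ\Psi_\epsilon^{-1}$. We have $[DGh,DGh]\geq0$. Hence, if $2\epsilon C\leq1$, then (\ref{eqn:admissible}) gives almost everywhere
\begin{align*}
\norm{(Du+\epsilon D\phi)h}^2-\norm{D\Psi_\epsilon h}^2&=-[DGh+\epsilon DZh,DGh+\epsilon DZh]\\
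&\leq(2\epsilon\delta+O(\epsilon^2))\norm{h}^2,
\end{align*}
uniformly in $x$ and $h$. Moreover $\norm{h}\leq(1+O(\epsilon))\norm{D\Psi_\epsilon h}$, and $\Psi_\epsilon$ preserves null sets. Thus the Lipschitz constant of $u_\epsilon$ is at most $1+\epsilon\delta+O(\epsilon^2)$. By optimality of $u$,
\begin{equation*}
\int_{\R^n}\Big\langle\frac{u_\epsilon-u}{\epsilon},d\mu\Big\rangle\leq(\delta+O(\epsilon))\norm{\mu}_{\W}.
\end{equation*}
Now, $\Psi_\epsilon^{-1}(x)=x-\epsilon\psi(x)+O(\epsilon^2)$ uniformly in $x$. So the quotients $(u_\epsilon-u)/\epsilon$ are uniformly bounded and converge to $\phi-Du\,\psi$ wherever $u$ is differentiable. We conclude by dominated convergence.\qed
\end{proof}

The next lemma is a variant of the classical logarithmic cut-off.

\begin{lemma}\label{lem:cutoff}
Let $\omega$ be an Osgood modulus, $\Lambda>0$ and $\epsilon\in(0,1)$. There exist non-increasing, Lipschitz, piecewise $\mathcal{C}^1$ functions $\chi,\theta$ on $[0,\infty)$ that vanish on $[\epsilon,\infty)$ and satisfy
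\begin{equation*}
\chi(0)=1,\qquad\int_0^1\abs{\theta'}\omega\,dt\leq\epsilon,\qquad-\theta'\geq\Lambda\big((\chi')^2+\theta^2\big)\text{ off a finite set}.
\end{equation*}
\end{lemma}
\begin{proof}
Choose $a\in(0,\epsilon)$ so small that $I=\int_a^\epsilon dt/\omega(t)$ is greater than both $2\Lambda/\epsilon$ and $4\Lambda^2/\omega(1)$. Set
\begin{equation*}
\chi(s)=\frac1I\int_s^\infty\frac{\mathbf{1}_{[a,\epsilon]}}{\omega}\,dt,\qquad\theta_0(s)=\int_s^\infty(\chi')^2dt,
\end{equation*}
and $\theta(s)=\Lambda\theta_0(s)+4\Lambda^3\int_s^\infty\theta_0^2\,dt$. Then $\int_0^1(\chi')^2\omega\,dt=1/I$, so that $\theta_0\omega\leq1/I$. By concavity $\omega(t)\geq\omega(1)t$ on $[0,1]$, whence
\begin{equation*}
\int_0^\infty\theta_0\,dt=\int_0^1t\chi'(t)^2dt\leq\frac1{I\omega(1)}\leq\frac1{4\Lambda^2}.
\end{equation*}
As $\theta_0$ is non-increasing, it follows that $\theta\leq2\Lambda\theta_0$. Therefore
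\begin{equation*}
-\theta'=\Lambda(\chi')^2+4\Lambda^3\theta_0^2\geq\Lambda\big((\chi')^2+\theta^2\big)
\end{equation*}
and
\begin{equation*}
\int_0^1\abs{\theta'}\omega\,dt\leq\frac{\Lambda}{I}+\frac{4\Lambda^3}{I}\int_0^\infty\theta_0\,dt\leq\frac{2\Lambda}I\leq\epsilon,
\end{equation*}
as required.\qed
\end{proof}

For a compact set $E\subset\R^n$ and $t>0$ we define
\begin{align*}
A_E&=\{x\in\R^n\mid\Delta(x,y)=0\text{ for some }y\in E\},\\
Q_t(x)&=\sup\{\abs{\langle R(x,y),f(x)\rangle}\mid y\in E,\ \Delta(x,y)<t\},
\end{align*}
with $\sup\emptyset=0$. The set $A_E$ is closed. The function $Q_t$ is measurable, since it is enough to take $y$ in a countable dense subset of $E$.

\begin{proposition}\label{pro:crit}
Let $E\subset\R^n$ be compact. Suppose that for every ball $K$ there is an Osgood modulus $\omega$ such that
\begin{equation}\label{eqn:crit}
\int_KQ_t\,d\lambda\leq\omega(t)\text{ for all }t\in(0,1].
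\end{equation}
Then $u$ localises on $A_E$ and on its complement.
\end{proposition}
\begin{proof}
We may assume that $E\neq\emptyset$. Let $d(x)=\min_{y\in E}\Delta(x,y)$, so that $A_E=\{d=0\}$. We first regularise this minimum. Take a probability measure $\eta$ with support $E$ and for $\beta\in\mathbb{N}$ put
\begin{equation*}
d_\beta(x)=-\frac1\beta\log\int_Ee^{-\beta\Delta(x,y)}d\eta(y).
\end{equation*}
Let $\eta_{\beta,x}$ be the probability measure with density $e^{\beta(d_\beta(x)-\Delta(x,\cdot))}$ with respect to $\eta$. As $\eta$ has full support in $E$, we have $d\leq d_\beta\to d$ pointwise as $\beta\to\infty$. Consequently
\begin{equation}\label{eqn:concentration}
\lim_{\beta\to\infty}\eta_{\beta,x}(\{y\mid\Delta(x,y)\geq t\})=0\text{ for every }t>d(x).
\end{equation}
Set
\begin{equation*}
W(x)=G(x)-\int_EG(y)\,d\eta_{\beta,x}(y).
\end{equation*}
Both $d_\beta(x)$ and $W(x)$ are smooth functions of $G(x)$. Let $u$ be differentiable at $x$, let $h\in\R^n$, and write $H=DG(x)h$ and $q=\partial_hd_\beta(x)$. The derivative of $\Delta(\cdot,y)$ at $x$ in the direction $h$ is $2[H,G(x)-G(y)]$. Differentiation under the integral sign gives
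\begin{equation}\label{eqn:soft}
q=2[H,W],\qquad[H,\partial_hW]=[H,H]-2\beta\,\mathrm{Var}_{\eta_{\beta,x}}\big([H,G(\cdot)]\big)\leq[H,H].
\end{equation}

Fix a $1$-Lipschitz map $v$ and $\delta>0$. There is a compactly supported Lipschitz function $\zeta\colon\R^n\to[0,1]$, equal to one for $\norm{x}\leq1/\delta$, such that $\norm{D\zeta}\norm{v-u}\leq\delta$ almost everywhere. Indeed, choose $a>0$ with $\norm{v(x)-u(x)}\leq a(1+\norm{x})$ and truncate to $[0,1]$ the function
\begin{equation*}
1-\frac{\delta}{a}\log\frac{1+\norm{x}}{1+1/\delta}.
\end{equation*}
Let $K$ be a ball containing the support of $\zeta$, and let $\omega$ be as in (\ref{eqn:crit}). Let $M>0$ bound $\norm{D\zeta}$ and $\norm{v-u}$ on $K$. For $\epsilon\in(0,1)$ take $\chi,\theta$ from Lemma \ref{lem:cutoff} with $\Lambda=M^2/(2\delta)$. Let $c$ be either $\chi$ or $1-\chi$. We shall apply Lemma \ref{lem:variation} to $Z=Z_1+Z_2$, where
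\begin{equation*}
Z_1=\big(0,\zeta c(d_\beta)(v-u)\big),\qquad Z_2=-\zeta^2\theta(d_\beta)W.
\end{equation*}

Below, $c,\chi,\theta$ and their derivatives are evaluated at $d_\beta(x)$. We have $Dd_\beta=0$ almost everywhere on the preimage under $d_\beta$ of any finite set. So the chain rule applies almost everywhere, with the terms containing $q$ read as zero where $\chi'$ or $\theta'$ is undefined.

Since $\norm{Dv\,h}\leq\norm{h}$, we have $\langle Du\,h,Dv\,h-Du\,h\rangle\leq\frac12[H,H]$. Hence
\begin{align*}
-[H,\partial_hZ_1]&=\zeta c\langle Du\,h,Dv\,h-Du\,h\rangle+(c\,\partial_h\zeta+\zeta c'q)\langle Du\,h,v-u\rangle\\
&\leq\tfrac12[H,H]+\delta\norm{h}^2+M\zeta\abs{\chi'}\abs{q}\norm{h}\\
&\leq\tfrac12[H,H]+2\delta\norm{h}^2+\tfrac12\Lambda(\chi')^2\zeta^2q^2.
\end{align*}
By (\ref{eqn:soft}),
\begin{align*}
-[H,\partial_hZ_2]&=\zeta^2\theta[H,\partial_hW]+\zeta\theta q\,\partial_h\zeta+\tfrac12\theta'\zeta^2q^2\\
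&\leq\theta(0)[H,H]+\delta\norm{h}^2+\tfrac12(\Lambda\theta^2+\theta')\zeta^2q^2.
\end{align*}
By Lemma \ref{lem:cutoff} the terms with $q^2$ have a non-positive sum. Thus (\ref{eqn:admissible}) holds with the constants $\frac12+\theta(0)$ and $3\delta$. For $Z=(\psi,\phi)$ we have, at $x$,
\begin{equation*}
\phi-Du\,\psi=\zeta c(d_\beta)(v-u)+\zeta^2\theta(d_\beta)\int_ER(x,y)\,d\eta_{\beta,x}(y).
\end{equation*}
Lemma \ref{lem:variation} therefore yields
\begin{equation}\label{eqn:almost}
\int_{\R^n}\zeta c(d_\beta)\langle v-u,d\mu\rangle\leq3\delta\norm{\mu}_{\W}+\int_KJ_\beta\,d\lambda,
\end{equation}
where
\begin{equation*}
J_\beta(x)=\theta(d_\beta(x))\int_E\abs{\langle R(x,y),f(x)\rangle}\,d\eta_{\beta,x}(y).
\end{equation*}
As $\norm{R(x,y)}\leq2\norm{x-y}$, the functions $J_\beta$ are bounded on $K$ by a multiple of $\norm{f}$ that does not depend on $\beta$. By (\ref{eqn:concentration}),
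\begin{equation*}
\limsup_{\beta\to\infty}J_\beta(x)\leq\theta(d(x))\inf_{t>d(x)}Q_t(x)\leq\int_0^1\abs{\theta'(t)}Q_t(x)\,dt.
\end{equation*}
By (\ref{eqn:crit}) and Lemma \ref{lem:cutoff}, the integral over $K$ of the right-hand side is at most $\epsilon$. Using Fatou's lemma in (\ref{eqn:almost}) we get
\begin{equation*}
\int_{\R^n}\zeta c(d)\langle v-u,d\mu\rangle\leq3\delta\norm{\mu}_{\W}+\epsilon.
\end{equation*}
As $\epsilon\to0$, the functions $\chi(d)$ converge boundedly to $\mathbf{1}_{A_E}$. We let $\epsilon\to0$ and then $\delta\to0$. The two choices of $c$ give the two assertions.\qed
\end{proof}

\section{Mass balance condition}\label{sec:balance}

Let us first verify (\ref{eqn:crit}) for leaves of dimension $m$. For $r>0$ we denote by $\Sigma(k,r)$ the set of centres of closed $k$-dimensional discs of radius $r$ on which $u$ is an isometry. By compactness of the Grassmannian it is a closed set.

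Let $m\leq n$ and $y\in\Sigma(m,r)$. Choose orthonormal coordinates $x=(p,z)\in\R^m\times\R^{n-m}$, centred at $y$, in which $u(p,0)=u(y)+p$ for $\norm{p}\leq r$. Put
\begin{equation*}
w(x)=u(y)+p-u(x).
\end{equation*}
We shall say that $p,z,w$ are \emph{adapted} to $y$. If $p',z',w'$ are their values at another point $x'$, then
\begin{equation}\label{eqn:adapted}
\Delta(x,x')=2\langle p-p',w-w'\rangle-\norm{w-w'}^2+\norm{z-z'}^2.
\end{equation}
For $x'=(p',0)$ with $\norm{p'}\leq r$ this reads $0\leq\Delta(x,y)-2\langle p',w\rangle$. For $x'=y$ it gives $\norm{z}^2\leq\Delta(x,y)+4\norm{x-y}\norm{w}$, because $\norm{w}\leq2\norm{x-y}$. Therefore
\begin{equation}\label{eqn:box}
\norm{w}\leq\frac{\Delta(x,y)}{2r},\qquad\norm{z}^2\leq\Big(1+\frac{2\norm{x-y}}{r}\Big)\Delta(x,y).
\end{equation}
The first of these inequalities appears in \cite[Section 2]{CiosmakLeaves}. By (\ref{eqn:box}), $u$ is an isometry on $\{x\mid\Delta(x,y)=0\}$. Thus $y\notin B(u)$, and $\Sl(y)$ has dimension $m$.

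The following estimate does not use optimality of $u$.

\begin{lemma}\label{lem:remainder}
Let $m\leq n$ and let $E\subset\Sigma(m,r)$ be a compact set contained in a finite union of affine subspaces of dimension $n-m$. Put
\begin{equation*}
R_t(x)=\sup\{\norm{R(x,y)}\mid y\in E,\ \Delta(x,y)<t\}.
\end{equation*}
For every ball $K$ there is $C>0$ such that for all $t\in(0,1]$
\begin{equation*}
R_t\leq C\text{ almost everywhere on }K\quad\text{and}\quad\int_KR_t\,d\lambda\leq Ct.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $E\subset K$. The constants below depend only on $n,m,r,E$ and $K$. The first bound follows from $\norm{R(x,y)}\leq2\norm{x-y}$.

Cover $E$ by at most $Ct^{-(n-m)/2}$ balls of radius $\sqrt t$ with centres $y_i\in E$. Suppose that $x\in K$, $y\in E$ and $\Delta(x,y)<t$. Pick $i$ with $\norm{y-y_i}\leq\sqrt t$, so that $\Delta(y_i,y)\leq t$. In the coordinates adapted to $y$, (\ref{eqn:box}) shows that $\norm{w}\leq Ct$ and $\norm{z}^2\leq Ct$ both at $x$ and at $y_i$. By (\ref{eqn:adapted}), $\Delta(x,y_i)\leq C_1t$ for a constant $C_1\geq1$. Hence $x$ and $y$ both belong to
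\begin{equation*}
\Omega_i=\{x'\in K\mid\Delta(x',y_i)\leq C_1t\}.
\end{equation*}
It is thus enough to prove that for each $i$
\begin{equation}\label{eqn:cell}
\int_{\Omega_i}\sup_{y\in\Omega_i}\norm{R(x,y)}\,d\lambda(x)\leq Ct^{1+(n-m)/2}.
\end{equation}

We now use the coordinates adapted to $y_i$ and rescale them. For $x=(p,z)$ put
\begin{equation*}
\xi=z/\sqrt t,\qquad\tilde x=(p,\xi),\qquad\tilde w(\tilde x)=w(x)/t.
\end{equation*}
Let $\tilde\Omega=\{\tilde x\mid x\in\Omega_i\}$. By (\ref{eqn:box}), $\norm{\tilde x}\leq C$ and $\norm{\tilde w(\tilde x)}\leq C$ on $\tilde\Omega$. Since $u+w$ is affine, for $x,y\in\Omega_i$ we have
\begin{equation}\label{eqn:scaled}
\norm{R(x,y)}=t\norm{\tilde w(\tilde y)-\tilde w(\tilde x)-D\tilde w(\tilde x)(\tilde y-\tilde x)}\leq Ct\big(1+\norm{D\tilde w(\tilde x)}^2\big)^{1/2}.
\end{equation}
As $\Delta\geq0$, formula (\ref{eqn:adapted}) gives, for any two points,
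\begin{equation*}
2\langle p-p',\tilde w-\tilde w'\rangle+\norm{\xi-\xi'}^2\geq0.
\end{equation*}
Consequently the Lipschitz map $\Phi(p,\xi)=(p+\tilde w(p,\xi),\sqrt2\,\xi)$ of $\R^n$ to itself satisfies
\begin{equation*}
\norm{\Phi(\tilde x)-\Phi(\tilde x')}^2\geq\norm{\tilde x-\tilde x'}^2+\norm{\tilde w(\tilde x)-\tilde w(\tilde x')}^2.
\end{equation*}
So $\Phi$ is injective and $D\Phi^*D\Phi\geq\mathrm{Id}+D\tilde w^*D\tilde w$ almost everywhere. It maps $\tilde\Omega$ into a ball of radius $C$. By the area formula,
\begin{equation*}
\int_{\tilde\Omega}\big(1+\norm{D\tilde w}^2\big)^{1/2}d\lambda\leq\int_{\tilde\Omega}\abs{\det D\Phi}\,d\lambda=\lambda(\Phi(\tilde\Omega))\leq C.
\end{equation*}
The map $\tilde x\mapsto x$ has Jacobian $t^{(n-m)/2}$, so (\ref{eqn:cell}) follows from (\ref{eqn:scaled}).\qed
\end{proof}

\begin{definition}
We say that $\mu$ satisfies the \emph{Osgood condition} if for every ball $K$ there is an Osgood modulus $\omega$ such that
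\begin{equation}\label{eqn:osgood}
\norm{\mu}(B)\leq\omega(\lambda(B))\text{ for all Borel sets }B\subset K.
\end{equation}
\end{definition}

\begin{remark}\label{rem:exp}
If $f$ is locally bounded, then (\ref{eqn:osgood}) holds with $\omega(t)=Ct$. If $\int_Ke^{a\norm{f}}d\lambda\leq C$ for some $a>0$, then, by Jensen's inequality, it holds with the Osgood modulus $\omega(t)=a^{-1}t\log(1+C/t)$.
\end{remark}

\begin{theorem}\label{thm:main}
Let $m\leq n$. Suppose that $\mu\in\W(\R^n,\R^m)$ satisfies the Osgood condition. Let $u$ be any optimal potential of $\mu$, and let $T$ be the union of its leaves of dimension $m$. Then $T$ is a Borel set and for every transport set $A$:
\begin{enumerate}[i)]
\item $\mu(A\cap T)=0$,
\item $u$ is an optimal potential of $\mu|_{A\cap T}$ and of $\mu-\mu|_{A\cap T}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let first $E$ be as in Lemma \ref{lem:remainder}. Given a ball $K$, take $C$ from that lemma and $\omega$ from (\ref{eqn:osgood}). By Jensen's inequality, for $t\in(0,1]$,
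\begin{align*}
\int_KQ_t\,d\lambda\leq\int_KR_t\,d\norm{\mu}&\leq\int_0^C\omega\big(\lambda(K\cap\{R_t>s\})\big)ds\\
&\leq C\omega\Big(\frac1C\int_KR_t\,d\lambda\Big)\leq C\omega(t).
\end{align*}
By Proposition \ref{pro:crit}, $u$ localises on $A_E$ and on its complement. It remains to exhaust $A\cap T$ by sets of this form.

Let $L_1,L_2,\dotsc$ be all the affine subspaces obtained by giving rational values to $m$ of the $n$ standard coordinates. The sets
\begin{equation*}
\Sigma_j=\Sigma(m,1/j)\cap(L_1\cup\dotsb\cup L_j)\cap\{y\mid\norm{y}\leq j\}
\end{equation*}
are compact and increase with $j$. If $\Sl$ is a leaf of dimension $m$, then some coordinate projection onto $\R^m$ maps its relative interior onto an open set. Hence $\Sl$ meets $\Sigma_j$ for large $j$. It follows that $T=\bigcup_jA_{\Sigma_j}$, which is a Borel set.

Choose increasing compact sets $F_j\subset(A\cap T)\setminus B(u)$ that cover $A\cap T$ up to a null set, and put $E_j=\Sigma_j\cap A_{F_j}$. These sets satisfy the assumptions of Lemma \ref{lem:remainder}. The set $A_{E_j}$ is the union of those leaves that meet both $\Sigma_j$ and $F_j$. As $A$ is a transport set, $A_{E_j}\subset A\cap T$. The sets $A_{E_j}$ increase, and their union contains every $F_i$. Passing to the limit, we see that $u$ localises on $A\cap T$ and on its complement.\qed
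\end{proof}

We shall now pass to single leaves. Let $\rho$ be a finite, non-negative, absolutely continuous measure and suppose that $d\mu=g\,d\rho$. As in \cite{CiosmakLeaves}, we regard $x\mapsto\Sl(x)$ as a map from $\R^n\setminus B(u)$ to the Polish space of non-empty closed sets with the Wijsman topology. It is a Borel map, because $x\mapsto\mathrm{dist}(y,\Sl(x))$ is lower semi-continuous for each $y$. Let $\nu$ be the image of $\rho$ under this map. The disintegration theorem provides probability measures $\rho_{\Sl}$, concentrated on $\Sl\setminus B(u)$, such that $\rho=\int\rho_{\Sl}\,d\nu(\Sl)$.

\begin{lemma}\label{lem:leafwise}
Let $U$ be a Borel set such that $u$ localises on $A\cap U$ for every transport set $A$. Then for $\nu$-almost every leaf $\Sl$ contained in $U$ we have $\int g\,d\rho_{\Sl}=0$, and $u$ is an optimal potential of $g\rho_{\Sl}$.
\end{lemma}
\begin{proof}
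If $\mathcal{A}$ is a Borel family of closed sets, then $B(u)\cup\{x\notin B(u)\mid\Sl(x)\in\mathcal{A}\}$ is a transport set. So, for a fixed $1$-Lipschitz map $v$, the function
\begin{equation*}
\Sl\mapsto\int_U\langle v-u,g\rangle\,d\rho_{\Sl}
\end{equation*}
has a non-positive integral over every $\mathcal{A}$. Thus it is non-positive $\nu$-almost everywhere. Apply this to a countable set of $1$-Lipschitz maps that is dense for locally uniform convergence. For $\nu$-almost every $\Sl$ the function $(1+\norm{x})\norm{g(x)}$ is $\rho_{\Sl}$-integrable, so the inequality extends to all $1$-Lipschitz $v$ by dominated convergence.\qed
\end{proof}

\begin{corollary}\label{col:local}
Under the assumptions of Theorem \ref{thm:main}, for $\nu$-almost every leaf $\Sl$ of dimension $m$:
\begin{enumerate}[i)]
\item $\int_{\Sl}g\,d\rho_{\Sl}=0$ and $u$ is an optimal potential of $g\rho_{\Sl}$,
\item if $(\R^n,\norm{\cdot},\rho)$ is a weighted Riemannian manifold satisfying $CD(\kappa,N)$, with $\kappa\in\R$ and $N\in(-\infty,1)\cup[n,\infty]$, then so is the relative interior of $\Sl$ with the measure $\rho_{\Sl}$.
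\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:leafwise} with $U=T$. The second is the main theorem of \cite{CiosmakLeaves}, valid for every $1$-Lipschitz map.\qed
\end{proof}

On a leaf of lower dimension the density may have a component normal to the image of the leaf. We show next that this is an obstruction to localisation, and the only one if little mass lies near the boundaries of the leaves.

For $x\notin B(u)$ let $V(x)\subset\R^m$ be the linear space parallel to the affine hull of $u(\Sl(x))$. Let $\sigma(x)$ be the distance from $x$ to the relative boundary of $\Sl(x)$, with $\sigma(x)=\infty$ if that boundary is empty. Off $B(u)$, the sets $\{x\mid\dim\Sl(x)\geq k\}$ and $\{(x,\xi)\mid\xi\in V(x)\}$ coincide with $\sigma$-compact sets. If $\dim\Sl(x)=k$, then $\sigma(x)\geq r$ exactly when $x\in\Sigma(k,r)$. Thus the function $\sigma$ and the set $\{x\mid f(x)\in V(x)\}$ are Borel.

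\begin{theorem}\label{thm:tangent}
Let $\mu\in\W(\R^n,\R^m)$ have density $f$ and let $u$ be an optimal potential of $\mu$. Consider the conditions:
\begin{enumerate}[i)]
\item\label{i:loc} for every transport set $A$ we have $\mu(A)=0$ and $u$ is an optimal potential of $\mu|_A$,
\item\label{i:tan} $f(x)\in V(x)$ for almost every $x$.
\end{enumerate}
Then \ref{i:loc}) implies \ref{i:tan}). The two conditions are equivalent if for every ball $K$ there is $C_K$ such that
\begin{equation}\label{eqn:boundary}
\norm{\mu}(\{x\in K\mid\sigma(x)\leq s\})\leq C_Ks\text{ for all }s>0.
\end{equation}
\end{theorem}
\begin{proof}
Assume \ref{i:loc}). Apply Lemma \ref{lem:leafwise} with $\rho=\norm{\mu}$ and $U=\R^n$, and let $\Sl$ be a leaf for which its conclusion holds. Let $\xi\in\R^m$ be a unit vector normal to $u(\Sl)$, let $\phi$ be a bounded $1$-Lipschitz function, and let $P$ be the nearest point projection onto $\Sl$. For $\epsilon\in\R$ the map
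\begin{equation*}
v_\epsilon=(1+\epsilon^2)^{-1/2}(u+\epsilon\phi\xi)\circ P
\end{equation*}
is $1$-Lipschitz, and $v_0=u$ on $\Sl$. So $\int\langle v_\epsilon,g\rangle d\rho_{\Sl}$ is maximal at $\epsilon=0$, which gives $\int\phi\langle\xi,g\rangle d\rho_{\Sl}=0$. As $\phi$ is arbitrary, $\langle\xi,g\rangle=0$ holds $\rho_{\Sl}$-almost everywhere. Letting $\xi$ run through a basis of the normal space and integrating over the leaves, we obtain \ref{i:tan}).

Assume now \ref{i:tan}) and (\ref{eqn:boundary}). For $\norm{\mu}$-almost every $x$ the map $u$ is differentiable at $x$, $\sigma(x)>0$, and $f(x)=Du(x)e$ for a vector $e$ parallel to $\Sl(x)$ with $\norm{e}=\norm{f(x)}$. Since $\norm{Du(x)}\leq1$, we have $Du(x)^*f(x)=e$, so that
\begin{equation*}
\langle R(x,y),f(x)\rangle=[G(x)-G(y),(e,f(x))].
\end{equation*}
If $\abs{s}\norm{e}<\sigma(x)$, then $G(x+se)=G(x)+s(e,f(x))$. Therefore
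\begin{equation*}
0\leq\Delta(x+se,y)=\Delta(x,y)+2s\langle R(x,y),f(x)\rangle.
\end{equation*}
Let $E$ be any compact set and $K$ a ball. It follows that $Q_t\leq\norm{f}\min\{C,t/\sigma\}$ almost everywhere on $K$, for some $C\geq1$. By (\ref{eqn:boundary}), for $t\in(0,1]$,
\begin{equation*}
\int_KQ_t\,d\lambda\leq t\norm{\mu}(\R^n)+\int_t^C\frac{C_Kt}{s}\,ds\leq C't\log(1+1/t).
\end{equation*}
By Proposition \ref{pro:crit}, $u$ localises on $A_E$. Given a transport set $A$, choose increasing compact sets $E_j\subset A\setminus B(u)$ that cover $A$ up to a null set. Then $E_j\subset A_{E_j}\subset A$, and \ref{i:loc}) follows.\qed
\end{proof}

\begin{remark}
If $\mu$ satisfies the Osgood condition, then (\ref{eqn:boundary}) is needed only for the restriction of $\mu$ to $\R^n\setminus T$. Indeed, by Theorem \ref{thm:main}, $u$ is an optimal potential of this restriction, and we may apply Theorem \ref{thm:tangent} to it.
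\end{remark}

Our last affirmative result strengthens \cite[Theorem 4]{CiosmakOT}. There the assumption on the marginals serves to ensure that the transport does not pass through $B(u)$. We show that this is automatic, by a computation familiar from the proof of Kirszbraun's theorem \cite{Kirszbraun}.

\begin{theorem}\label{thm:transport}
Let $\mu\in\W(\R^n,\R^m)$ be absolutely continuous, with an optimal potential $u$. Suppose that $\mu$ has an optimal transport $\pi$. Then for every transport set $A$ we have $\mu(A)=0$, the measure $\pi|_{A\times A}$ is an optimal transport of $\mu|_A$, and $u$ is an optimal potential of $\mu|_A$.
\end{theorem}
\begin{proof}
Mass on the diagonal affects neither the cost nor the difference of the marginals, so we assume that there is none. By the equality of (\ref{eqn:dual}) and (\ref{eqn:primal}),
\begin{equation*}
\int\langle u(x)-u(y),d\pi(x,y)\rangle=\int\norm{x-y}\,d\norm{\pi}(x,y);
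\end{equation*}
cf. \cite[Theorem 3]{CiosmakOT}. Hence $\Delta=0$ holds $\norm{\pi}$-almost everywhere, and $\pi$ has density $e(x,y)=(u(x)-u(y))/\norm{x-y}$ with respect to $\norm{\pi}$. Let $\gamma$ be the sum of $\norm{\pi}$ and of its image under $(x,y)\mapsto(y,x)$. Then $\mu(B)=\int_{B\times\R^n}e\,d\gamma$ for all Borel sets $B$.

Let $(\gamma_x)$ be a disintegration of $\gamma$ with respect to its first marginal. As $\norm{\mu}(B(u))=0$, for $\mathrm{P}_1\gamma$-almost every $x\in B(u)$ we have $\int e(x,y)\,d\gamma_x(y)=0$, and $\gamma_x$ is concentrated on $\{y\neq x\mid\Delta(x,y)=0\}$. Fix such $x$ and put
\begin{equation*}
b=\int\frac{x-y}{\norm{x-y}}\,d\gamma_x(y).
\end{equation*}
If $\Delta(x,y)=\Delta(x,z)=0$, then $\Delta(y,z)=-2[G(x)-G(y),G(x)-G(z)]$. Thus, whenever $\Delta(x,z)=0$,
\begin{equation}\label{eqn:star}
0\leq\int\frac{\Delta(y,z)}{\norm{x-y}}\,d\gamma_x(y)=-2\langle b,x-z\rangle.
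\end{equation}
Dividing by $\norm{x-z}$ and integrating in $z$ with respect to $\gamma_x$, we get $b=0$. Now (\ref{eqn:star}) shows that $\Delta(y,z)=0$ for every $y$ in the support of $\gamma_x$ and every $z$ with $\Delta(x,z)=0$. By maximality of leaves, such $y$ belongs to each leaf that contains $x$. In particular $y\in B(u)$.

As $\gamma$ is symmetric, for $\norm{\pi}$-almost every $(x,y)$ we have $x\in B(u)$ if and only if $y\in B(u)$. So the marginals of $\pi|_{B(u)\times B(u)}$ differ by $\mu|_{B(u)}=0$. This part of $\pi$ must vanish, since otherwise its removal would lower the cost.

The rest is as in \cite{CiosmakOT}. For $\norm{\pi}$-almost every $(x,y)$ the two points lie in the same leaf and in no other, so $x\in A$ if and only if $y\in A$. Hence the marginals of $\pi|_{A\times A}$ differ by $\mu|_A$, and $\mu(A)=0$. For $1$-Lipschitz $v$,
\begin{equation*}
\int_A\langle v,d\mu\rangle=\int_{A\times A}\langle v(x)-v(y),d\pi(x,y)\rangle\leq\int_{A\times A}\norm{x-y}\,d\norm{\pi}(x,y),
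\end{equation*}
with equality for $v=u$. This proves the optimality of $u$ and of $\pi|_{A\times A}$.\qed
\end{proof}

\section{Counterexamples}\label{sec:counter}

We shall now show that Theorem \ref{thm:main} is sharp. In both examples the mass is carried along curves whose length is preserved by $u$, but which do not stay in one leaf.

\begin{lemma}\label{lem:curves}
Let $\tau\colon\R\to\R^{n-1}$ be locally absolutely continuous and put $\gamma_y(s)=(s,y+\tau(s))$ for $y\in\R^{n-1}$. Let $F\colon\R\to\R^m$ be absolutely continuous and compactly supported. Let $\phi$ be a smooth, compactly supported probability density on $\R^{n-1}$, with $\phi=1$ if $n=1$. Then the measure $\mu$ with density
\begin{equation*}
f(s,x')=-\phi(x'-\tau(s))F'(s),\qquad(s,x')\in\R\times\R^{n-1},
\end{equation*}
belongs to $\W(\R^n,\R^m)$, and $\mu(\{x_1>0\})=F(0)$. If $u\colon\R^n\to\R^m$ is $1$-Lipschitz and for all $y$
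\begin{equation}\label{eqn:calibration}
\langle(u\circ\gamma_y)',F\rangle=\norm{\gamma_y'}\norm{F}\text{ almost everywhere},
\end{equation}
then $u$ is an optimal potential of $\mu$.
\end{lemma}
\begin{proof}
The density is integrable and compactly supported, and Fubini's theorem gives $\mu(\R^n)=0$ and $\mu(\{x_1>0\})=F(0)$. If $v$ is $1$-Lipschitz, then integration by parts yields
\begin{align*}
\int_{\R^n}\langle v,d\mu\rangle&=\int_{\R^{n-1}}\phi(y)\int_{\R}\langle(v\circ\gamma_y)',F\rangle\,ds\,dy\\
&\leq\int_{\R^{n-1}}\phi(y)\int_{\R}\norm{\gamma_y'}\norm{F}\,ds\,dy.
\end{align*}
By (\ref{eqn:calibration}) there is equality for $v=u$.\qed
\end{proof}

Below, $b\colon\R\to[0,1]$ is a smooth function supported in $[-1,1]$ with $b(0)=1$.

\begin{theorem}\label{thm:lower}
Let $m>1$ and $0\leq k\leq\min\{n,m-1\}$. There exist $\mu\in\W(\R^n,\R^m)$, with a smooth and compactly supported density, and an optimal potential of $\mu$, such that the union of all its leaves of dimension $k$ is a Borel set of non-zero measure $\mu$. Moreover, $\mu$ has no optimal transport.
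\end{theorem}
\begin{proof}
Let $l=\max\{k,1\}$. Take a smooth function $\alpha$ that vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$. Let $c\colon\R\to\R^2$ satisfy $c'=(\cos\alpha,\sin\alpha)$. Then $\norm{c(s)-c(s')}\leq\abs{s-s'}$, with equality exactly when $s=s'$ or $s,s'\leq0$. As $l+1\leq m$, we may define a $1$-Lipschitz map
\begin{equation*}
u(x)=(c(x_1),x_2,\dotsc,x_l,0,\dotsc,0)\in\R^m.
\end{equation*}
Its leaves are the sets
\begin{equation*}
(-\infty,0]\times\R^{l-1}\times\{z\}\quad\text{and}\quad\{s\}\times\R^{l-1}\times\{z\},\qquad s>0,\ z\in\R^{n-l}.
\end{equation*}
Apply Lemma \ref{lem:curves} with $\tau=0$ and $F=b\cdot(c',0,\dotsc,0)$. Condition (\ref{eqn:calibration}) holds, so $u$ is an optimal potential. The leaves of dimension $l-1$ fill $\{x_1>0\}$, which has measure $F(0)\neq0$. The leaves of dimension $l$ fill $\{x_1\leq0\}$, which has measure $-F(0)$. The last assertion follows from Theorem \ref{thm:transport}.\qed
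\end{proof}

\begin{theorem}\label{thm:fold}
Let $1<m\leq n$ and let $\omega$ be a modulus with $\int_0^1dt/\omega(t)<\infty$. There exist a compactly supported $\mu\in\W(\R^n,\R^m)$ and an optimal potential $u$ of $\mu$ such that:
\begin{enumerate}[i)]
\item\label{i:mod} $\norm{\mu}(B)\leq\omega(\lambda(B))$ for all Borel sets $B$ of finite Lebesgue measure,
\item every leaf of $u$ has dimension $m$,
\item $\mu(A)\neq0$ for some closed union $A$ of leaves of $u$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u(x)=(\abs{x_1},x_2,\dotsc,x_m)$. Its leaves are the sets
\begin{equation*}
[0,\infty)\times\R^{m-1}\times\{z\}\quad\text{and}\quad(-\infty,0]\times\R^{m-1}\times\{z\},\qquad z\in\R^{n-m}.
\end{equation*}
Thus $A=\{x_1\geq0\}$ is a union of leaves. Put
\begin{equation*}
\tau(s)=\Big(\int_0^s\frac{dt}{\omega(\abs{t})},0,\dotsc,0\Big),\qquad F(s)=b(s)\big(\mathrm{sgn}(s)\omega(\abs{s}),1,0,\dotsc,0\big).
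\end{equation*}
The map $\tau$ is locally absolutely continuous by the assumption on $\omega$. The map $F$ is absolutely continuous because $\omega$ is concave, continuous and vanishes at zero. For $s\neq0$ the vector
\begin{equation*}
(u\circ\gamma_y)'(s)=\big(\mathrm{sgn}(s),1/\omega(\abs{s}),0,\dotsc,0\big)
\end{equation*}
has norm $\norm{\gamma_y'(s)}$, and $F(s)$ is a non-negative multiple of it. So (\ref{eqn:calibration}) holds. Lemma \ref{lem:curves} gives a measure $\mu$ with optimal potential $u$ and $\mu(A)=F(0)\neq0$.

The density of $\mu$ has compact support and satisfies
\begin{equation}\label{eqn:density}
\norm{f(x)}\leq C\big(1+\omega'(\abs{x_1})\big)\text{ almost everywhere}.
\end{equation}
Let $\lambda(B)=t\in(0,1]$. By concavity, $\omega'(s)\leq\omega(t)/t$ for almost every $s>t$, and $t\leq\omega(t)/\omega(1)$. Splitting $B$ according to whether $\abs{x_1}\leq t$ or not, we get
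\begin{equation*}
\norm{\mu}(B)\leq C'(t+\omega(t))+Ct\big(1+\omega(t)/t\big)\leq C''\omega(t).
\end{equation*}
For $t>1$ we have $\norm{\mu}(B)\leq\norm{\mu}(\R^n)\omega(t)/\omega(1)$. Multiplying $\mu$ by a small positive constant we obtain \ref{i:mod}).\qed
\end{proof}

\begin{remark}
Take a modulus equal to $t\log(1/t)(\log\log(1/t))^2$ near zero. By (\ref{eqn:density}), $\exp(\norm{f}^a)$ is then locally integrable for all $a\in(0,1)$. Thus for $m>1$ the exponential integrability in Remark \ref{rem:exp} cannot be lowered to any such power, and no $L^p$ condition with $p<\infty$ is sufficient in Theorem \ref{thm:main}. In this example $V(x)=\R^m$ for all $x\notin B(u)$, so it also shows that (\ref{eqn:boundary}) cannot be omitted from Theorem \ref{thm:tangent}.
\end{remark}

\end{document}
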